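\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint,a4wide}
\usepackage{hyperref}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\sig}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Double-phase equations with a moving interface]{Gradient regularity without a gap bound for degenerate parabolic double-phase equations with a moving interface}
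\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that finite energy solutions of degenerate parabolic double-phase equations have a H\"older continuous gradient, however far apart the exponents $p$ and $q$ are, when the coefficient vanishes on one side of a moving $C^1$ hypersurface and grows like the distance to the power $\alpha$ on the other side. The usual gap bound is replaced by an explicit H\"older condition on the motion of the hypersurface. A self-similar example shows that this condition is sharp, endpoint included, for every $q>p+\alpha$. The proof combines a blow-up at a maximum point of the flux, barriers in intrinsic cylinders and a Liouville theorem.
\end{abstract}

\maketitle

\section{Introduction}
We study the spatial gradient of real-valued weak solutions to the double-phase equation
\begin{equation}\label{eq}
u_t-\dv\mA(z,\na u)=0\ \text{ in }\Om_T,\qquad \mA(z,\xi)=|\xi|^{p-2}\xi+a(z)|\xi|^{q-2}\xi.
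\end{equation}
Here $z=(x,t)$, $\Om_T=\Om\times(0,T)$, the set $\Om\subset\RR^n$, $n\ge2$, is bounded and open, and $2\le p<q<\infty$. The energy density is $H(z,s)=s^p+a(z)s^q$. We consider a medium whose two phases are separated by an interface $\Gamma=\{\psi=0\}$, that is,
\begin{equation}\label{coef}
a(z)=b(z)\psi(z)_+^\alpha,\qquad 0<\alpha<q-1,
\end{equation}
where $b$ is positive and locally H\"older continuous in $\Om_T$. Every $\alpha\in(0,1]$ is admissible. We assume that $\psi$ and $\na\psi$ are continuous in $\Om_T$ and that, for some $\ga\in(0,1]$,
\begin{equation}\label{interface}
\na\psi\ne0\ \text{ on }\Gamma\qquad\text{and}\qquad|\psi(x,t)-\psi(x,t')|\le[\psi]_\ga|t-t'|^\ga\ \text{ in }\Om_T.
\end{equation}
Thus the interface is a $C^1$ hypersurface at each time, and its motion is $\ga$-H\"older continuous.

Let us recall what is known in the stationary and in the evolutionary case. The double-phase energy goes back to Zhikov \cite{Z86,Z95}. For $a\in C^\alpha$, $\alpha\in(0,1]$, the gradient of a minimizer is H\"older continuous if $q\le p+\alpha p/n$, or if $q\le p+\alpha$ and the minimizer is bounded, see \cite{CM1,CM2,BCM}. For general coefficients such a gap bound cannot be avoided \cite{ELM}. In these counterexamples the set $\{a>0\}$ is a double cone. For an exponent that jumps across a flat interface, higher integrability and H\"older continuity of minimizers were obtained without a gap bound by Acerbi and Fusco \cite{AF}; see also \cite{AS} for a Harnack type inequality.

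For parabolic systems with $a\in C^{\alpha,\frac\alpha2}$, Kim, Kinnunen and Moring \cite{KKM} proved higher integrability of the gradient when $q\le p+\frac{2\alpha}{n+2}$. The natural energy class was treated in \cite{KKS}, and Calder\'on--Zygmund estimates in \cite{K}. The bound has been relaxed to $q\le p+\alpha$ for bounded solutions \cite{KO,CGK}, and further for H\"older continuous solutions \cite{O1,SS2}. Bounded solutions of \eqref{eq} are H\"older continuous if $q\le p+\alpha$ \cite{KMS}. Much less is known about pointwise estimates for the gradient. Solutions with a bounded gradient were constructed in \cite{DF} for Sobolev coefficients and small $q-p$. Sen and Siltakoski \cite{SS1} proved spatial Lipschitz estimates for $q\le p+1$ and coefficients that are Lipschitz continuous in space and almost nondecreasing in time. Schauder estimates for a single Orlicz growth are proved in \cite{A}. Closest to our work, Oh \cite{O2} obtained H\"older continuity of the gradient without a gap bound when $a=a(t)$ is H\"older continuous and $\na u\in L^q$. His argument relies on invariance under all spatial translations. It is also pointed out in \cite{O2} that none of the parabolic gap bounds was known to be sharp.

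Our main result shows that for the coefficients \eqref{coef} regularity is governed by the motion of the interface. The critical exponent is
\begin{equation}\label{gstar}
\ga_*=\frac{q-p}{2(q-p)+\alpha(p-2)}\in\Bigl(0,\frac12\Bigr].
\end{equation}

\begin{theorem}\label{main}
Assume that \eqref{coef} and \eqref{interface} hold with $\ga>\ga_*$, and let $u$ be a weak solution to \eqref{eq}. Then $\na u$ is locally H\"older continuous in $\Om_T$. For every compact set $K\subset\Om_T$ there exist $\beta\in(0,1)$ and $c\ge1$, depending only on $n,p,q,\alpha,\ga,b,\psi,K$ and $\|u\|_{L^\infty(0,T;L^2(\Om))}$, such that
\[
|\na u(z)|\le c\qquad\text{and}\qquad|\na u(z)-\na u(z')|\le c|z-z'|^\beta
\]
for every $z,z'\in K$.
\end{theorem}

Weak solutions are only assumed to have finite energy, see Definition~\ref{weak}. We assume neither $u\in L^\infty$ nor $\na u\in L^q$. There is \emph{no restriction on $q$} if $\ga>\frac12$, or if $\ga=\frac12$ and $p>2$. The value $\ga=\frac12$ corresponds to the class $C^{\alpha,\frac\alpha2}$ of \cite{KKM}. For $\ga<\frac12$ the condition $\ga>\ga_*$ is a gap bound of a purely parabolic kind,
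\[
q<p+\frac{\alpha\ga(p-2)}{1-2\ga}.
\]
To our knowledge, the conclusion for large $q$ is new even for stationary solutions. The second result shows that the threshold is exact in the whole range beyond the classical bound $q\le p+\alpha$.

\begin{theorem}\label{sharp}
Let $q>p+\alpha$ and $t_0\in(0,T)$, and assume that $\Om$ meets $\{x_n=0\}$. There exist $\mu,y_0>0$ such that equation \eqref{eq} with
\[
a(x,t)=\mu\bigl(x_n-y_0(t_0-t)_+^{\ga_*}\bigr)_+^\alpha
\]
has a bounded weak solution which satisfies $|\na u(x',0,t)|=(t_0-t)^{-\alpha\ga_*/(q-p)}$ for $t<t_0$.
\end{theorem}

This coefficient satisfies \eqref{coef} and \eqref{interface} for every $\ga\le\ga_*$, and the interface is a hyperplane at all times. For $p=2$ and $\alpha\le1$ it belongs to $C^{\alpha,\frac\alpha2}$. In the opposite direction, Sard's theorem shows that smooth level set functions generically require no gap bound.

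\begin{corollary}\label{generic}
Let $2\le p<q<\infty$, let $\alpha$ and $b$ be as in \eqref{coef}, and let $\psi\in C^\infty(\Om_T)$.
\begin{itemize}
\item[(i)] Assume that $\psi$ does not depend on $t$. For almost every $c_0\in\RR$, all weak solutions to \eqref{eq} with $a=b(\psi-c_0)_+^\alpha$ have a locally H\"older continuous gradient in $\Om_T$.
\item[(ii)] In general, for almost every $(\xi_0,c_0)\in\RR^{n+1}$, all weak solutions with $a=b(\psi-\xi_0\cdot x-c_0)_+^\alpha$ have a locally H\"older continuous gradient outside a closed discrete subset of $\Om_T$, which does not depend on the solution.
\end{itemize}
\end{corollary}

We use the maximum principle, so that the results are restricted to scalar equations. We also do not treat the remaining case $q\le p+\alpha$, $\ga\le\ga_*$.

The proof differs from the phase analysis of \cite{KKM} in that the oscillation of $a$ is never absorbed into the $p$-phase. The first idea is to maximize the flux $|\mA(z,\na u)|$ instead of the gradient. If the flux is at most $\la^{p-1}$, then
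\[
|\na u|\le c\la\Bigl(\frac{\ell}{\psi}\Bigr)^{\frac{\alpha}{q-1}}\ \text{ in }\{\psi>0\},\qquad\text{where }\ell=\la^{-\frac{q-p}{\alpha}}.
\]
Hence the gradient decays away from a layer of thickness $\ell$, for every $q$. A barrier carries this decay over to the side where $a=0$. The second idea is to blow up the layer. Its intrinsic time scale is $\la^{2-p}\ell^2$, and $\ga>\ga_*$ says exactly that the interface moves by $o(\ell)$ in this time. The limit equation is therefore invariant under translations along the interface and in time, and a Liouville theorem shows that the flux is small in the layer. A second blow-up, which leads to a weighted Neumann problem, excludes a large flux farther inside the $q$-phase. Finally, the same threshold $\ga_*$ allows us to approximate every finite energy solution by regular ones without a Lipschitz truncation.

Several tools are borrowed. Deriving a priori estimates from Liouville theorems is a classical scheme, see for instance \cite{S}. Shifted mollifiers were used for monotone variable exponents in \cite{ER}. The example in Theorem~\ref{sharp} is found by shooting, in the spirit of the focusing solutions of the porous medium equation \cite{AG}.

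\section{Regularized equations}

We work in the natural energy class.

\begin{definition}\label{weak}
A function $u\in L^\infty(0,T;L^2(\Om))\cap L^1(0,T;W^{1,1}(\Om))$ with $H(\cdot,|\na u|)\in L^1(\Om_T)$ is a weak solution to \eqref{eq} if
\[
\iint_{\Om_T}\bigl(-u\zeta_t+\mA(z,\na u)\cdot\na\zeta\bigr)\,dz=0
\]
for every $\zeta\in C_0^\infty(\Om_T)$.
\end{definition}

We write $x=(x',x_n)$, $Q_\rho(z_0)=B_\rho(x_0)\times(t_0-\rho^2,t_0+\rho^2)$ and
\[
\ka=\frac{\alpha}{q-p},\qquad\nu=\frac{\alpha}{q-1}\in(0,1).
\]
In Sections 2--5 we assume that $\ga>\ga_*$, which is equivalent to
\begin{equation}\label{cond}
\frac1\ga<2+\ka(p-2).
\end{equation}
Let $\mF$ be the class of functions $\vp(s)=\theta_0s+\theta_1s^{p-1}+\theta_2s^{q-1}$ with $\theta_i\ge0$, and let $A_\vp(\xi)=\vp(|\xi|)\xi/|\xi|$. For $\vp\in\mF$ we have
\begin{equation}\label{phi}
\vp(s)\le s\vp'(s)\le(q-1)\vp(s),\qquad\vp(s)\ge\vp(1)\min\{s,s^{q-1}\}
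\end{equation}
and
\begin{equation}\label{mono}
(A_\vp(\xi)-A_\vp(\xi'))\cdot(\xi-\xi')\ge2^{2-q}\vp(|\xi-\xi'|)|\xi-\xi'|.
\end{equation}
All equations below have the form
\begin{equation}\label{gen}
v_t=\dv\bigl(A_\vp(\na v)+\mu(z)|\na v|^{q-2}\na v\bigr),\qquad\vp\in\mF,\quad\mu\ge0.
\end{equation}
We call the vector under the divergence the flux of $v$ and denote it by $G$. Let $\zeta\in C_0^\infty(B_R)$ be a standard bump function with integral one. Testing with $\zeta$ gives the gluing estimate (compare \cite[Lemma 2.4]{KKM})
\begin{equation}\label{glue}
\Bigl|\int_{B_R}\bigl(v(x,t_2)-v(x,t_1)\bigr)\zeta\,dx\Bigr|\le\frac cR\int_{t_1}^{t_2}\fint_{B_R}|G|\,dx\,dt.
\end{equation}
For $\ep\in(0,1)$, the regularized equation is
\begin{equation}\label{reg}
u_t=\dv\mA_\ep(z,\na u),\qquad\mA_\ep(z,\xi)=A_{\vp_\ep}(\xi)+a(z)|\xi|^{q-2}\xi,\qquad\vp_\ep(s)=s^{p-1}+\ep(s+s^{q-1}).
\end{equation}

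We use two known regularity results.
\begin{itemize}
\item[(R1)] For fixed $\ep$, the field $\mA_\ep$ has standard growth: locally, the eigenvalues of $\pa_\xi\mA_\ep$ are comparable to $(1+|\xi|)^{q-2}$, and $|\mA_\ep(z,\xi)-\mA_\ep(z',\xi)|\le c|z-z'|^\vt(1+|\xi|)^{q-1}$ for some $\vt>0$. Under these conditions weak solutions with $\na u\in L^q$ have a locally bounded gradient, see \cite{KM}.
\item[(R2)] Let $\vp\in\mF$ with $M^{-1}\le\vp(1)\le M$. If $w_t=\dv A_\vp(\na w)$ in $Q_\rho(z_0)$ and the mean value of $\vp(|\na w|)|\na w|$ over this cylinder is at most $M$, then
\[
\osc_{Q_{\sig\rho}(z_0)}\na w\le c\sig^{\beta_0}\quad\text{for every }\sig\in(0,\tfrac12],
\]
where $c$ and $\beta_0>0$ depend only on $n,p,q,M$. This is contained in the gradient bound and the H\"older estimate of \cite{OSS} for autonomous Orlicz growth. Their structural assumptions hold uniformly in $\mF$, by \eqref{phi} and $s|\vp''(s)|\le(q-2)\vp'(s)$.
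\end{itemize}

The first lemma is a standard freezing argument. Once the gradient is bounded, it does not require a gap bound.

\begin{lemma}\label{schauder}
Let $v$ be a weak solution to \eqref{gen} in $Q_1$. Assume that
\[
|\na v|\le M,\qquad M^{-1}\le\vp(1)+\mu\le M\qquad\text{and}\qquad|\mu(z)-\mu(z')|\le M|z-z'|^\vt
\]
in $Q_1$. Then $\|\na v\|_{C^\beta(Q_{1/2})}\le c$, where $c$ and $\beta>0$ depend only on $n,p,q,\vt,M$.
\end{lemma}

\begin{proof}
Let $z_0\in Q_{1/2}$, $\rho\le\frac12$ and $\vp_0(s)=\vp(s)+\mu(z_0)s^{q-1}$. Let $w$ solve $w_t=\dv A_{\vp_0}(\na w)$ in $Q_\rho(z_0)$ with $w=v$ on the parabolic boundary, and let $g=|\na w-\na v|$. The flux of $v$ differs from $A_{\vp_0}(\na v)$ by at most $c\rho^\vt$. Testing with $w-v$ and using \eqref{mono}, we obtain
\[
\fint_{Q_\rho(z_0)}\vp_0(g)g\,dz\le c\rho^\vt\fint_{Q_\rho(z_0)}g\,dz.
\]
By \eqref{phi} and Young's inequality, the left-hand side is at most $c\rho^\vt$, and the mean value of $g$ is at most $c\rho^{\vt/q}$. Thus (R2) applies to $w$, and
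\[
\fint_{Q_{\sig\rho}(z_0)}|\na v-(\na v)_{Q_{\sig\rho}(z_0)}|\,dz\le c\sig^{\beta_0}+c\sig^{-n-2}\rho^{\vt/q}.
\]
For small $\rho$ we choose $\sig=\rho^{\vt/(q(n+2+\beta_0))}$. The right-hand side is then a positive power of $\sig\rho$, and Campanato's criterion completes the proof.
\end{proof}

The second lemma connects Definition~\ref{weak} with the regularized equation.

\begin{lemma}\label{approx}
Let $u$ be a weak solution to \eqref{eq} and let $M=\|u\|_{L^\infty(0,T;L^2(\Om))}$. Every point of $\Om_T$ has a neighborhood $D\times I$, independent of $u$, with the following property. There exist $\ep_j\to0$ and weak solutions $u_j\in L^q(I;W^{1,q}(D))$ to \eqref{reg} with $\ep=\ep_j$ such that
\[
\sup_{t\in I}\|u_j(\cdot,t)\|_{L^2(D)}\le M+1\qquad\text{and}\qquad\na u_j\to\na u\ \text{ in }L^p(D\times I).
\]
\end{lemma}

\begin{proof}
We consider a point of $\Gamma$. Near any other point $a$ is either zero or bounded away from zero, and the proof below applies without the shift and with $\Sigma=\emptyset$. After a rigid motion, the implicit function theorem gives $D=(-\rho,\rho)^n$, an interval $I$ and a function $h$ such that
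\[
c^{-1}y(z)_+^\alpha\le a(z)\le c\,y(z)_+^\alpha,\qquad y(z)=x_n-h(x',t),
\]
in a neighborhood of $\overline{D\times I}$. Here $|h|\le\rho/2$, and $h$ is Lipschitz continuous in $x'$ and $\ga$-H\"older continuous in $t$. Let $H^*(z,\cdot)$ be the conjugate function of $H(z,\cdot)$, and let $\|\cdot\|_H$ be the Luxemburg norm in $D\times I$. Both $H$ and $H^*$ are doubling. For $G=\mA(\cdot,\na u)$ and $e=H(\cdot,|\na u|)$ we have $H^*(z,|G|)\le ce$.

\textbf{Mollification:} Let $\delta>0$ be small and $\tau=\delta^{1/\ga}$. Choose $L\ge1$, independent of $\delta$, so that $|y(z')-y(z)|\le L\delta$ for $z'\in B_\delta(x)\times(t-\tau,t+\tau)$, and let $d=2L\delta$. We denote by $g_\delta(z)$ the convolution of $g$ with a standard kernel supported in $B_\delta\times(-\tau,\tau)$, evaluated at $(x+L\delta e_n,t)$. This is a mean value of $g$ over points $z'$ with
\[
y(z)\le y(z')\le y(z)+d.
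\]
The function $u_\delta$ is smooth and $\pa_tu_\delta=\dv G_\delta$.

Let $\Sigma=\{|y|<4d\}$. Let $P$ be the piecewise linear function with $P(s)=s$ for $|s|\ge4d$ and with one more corner at $P(-d)=d$. Define
\[
\Theta(z)=(x',h(x',t)+P(y(z)),t).
\]
At each time this is a bi-Lipschitz map of $D$ onto itself, uniformly in $\delta$, and it is the identity outside $\Sigma$. The points $z'$ above satisfy
\[
a(z)\le ca(z')\qquad\text{and}\qquad a(z')\le ca(\Theta(z)).
\]
To see the second inequality, note that $a(z')=0$ if $y(z)\le-d$, that $y(z')\le5d$ and $P(y(z))\ge d$ if $-d<y(z)<4d$, and that $y(z')\le2y(z)$ if $y(z)\ge4d$. Jensen's inequality gives
\begin{equation}\label{jensen}
H(z,|\na u_\delta(z)|)+H^*(\Theta(z),|G_\delta(z)|)\le ce_\delta(z).
\end{equation}
Since $e_\delta\to e$ in $L^1$, Vitali's theorem shows that $\|\na u_\delta-\na u\|_H\to0$ as $\delta\to0$.

\textbf{The time derivative in $\Sigma$:} For $z\in\Sigma$, let $E(z)$ be the mean value of $e$ over $B_{7d}(x)\times(t-\tau,t+\tau)$. We claim that
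\begin{equation}\label{dt}
|\pa_tu_\delta(z)|\le c\delta^{-1}E(z)^{1-\frac1p}.
\end{equation}
Assume first that $E\le\delta^{-\ka p}$. Since $a\le c\delta^\alpha$ in this cylinder, H\"older's inequality gives
\[
|\pa_tu_\delta|=|\dv G_\delta|\le c\delta^{-1}\bigl(E^{1-\frac1p}+\delta^{\frac\alpha q}E^{1-\frac1q}\bigr).
\]
This implies \eqref{dt}, because $E^{\frac1p-\frac1q}\le\delta^{-\frac\alpha q}$. Assume next that $E>\delta^{-\ka p}$. The coefficient vanishes in $B_\delta(x-6de_n)\times(t-\tau,t+\tau)$. We apply \eqref{glue} in this ball and the Poincar\'e inequality in $B_{7d}(x)$. It follows that the mean oscillation of $u$ over the larger cylinder is at most $c(\delta E^{1/p}+\tau\delta^{-1}E^{1-1/p})$. Differentiating the kernel in time, we obtain
\[
|\pa_tu_\delta|\le c\delta^{-1}\bigl(\delta^{2-\frac1\ga}E^{\frac1p}+E^{1-\frac1p}\bigr).
\]
By \eqref{cond} we have $\delta^{2-1/\ga}\le\delta^{-\ka(p-2)}\le E^{(p-2)/p}$, and \eqref{dt} follows again.

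\textbf{The error functional:} For $w\in L^q(I;W^{1,q}_0(D))$, let $\tilde w=w\circ\Theta$. This function belongs to the same space, and
\begin{align*}
\iint\bigl(\pa_tu_\delta\,w+\mA(z,\na u_\delta)\cdot\na w\bigr)\,dz
&=\iint_{\Sigma^c}\bigl(\mA(z,\na u_\delta)-G_\delta\bigr)\cdot\na w\,dz+\iint_\Sigma\mA(z,\na u_\delta)\cdot\na w\,dz\\
&\qquad-\iint_\Sigma G_\delta\cdot\na\tilde w\,dz+\iint_\Sigma\pa_tu_\delta\,(w-\tilde w)\,dz.
\end{align*}
We have $|\Sigma|\to0$ and $|\na\tilde w|\le c|\na w|\circ\Theta$, and $\mA(\cdot,\na u_\delta)-G_\delta\to0$ in measure. By \eqref{jensen}, Vitali's theorem and H\"older's inequality for $H$ and $H^*$, the first three terms are bounded by $o(1)\|\na w\|_H$. Integration in $x_n$ gives $\|w-\tilde w\|_{L^p(\Sigma)}\le c\delta\|\na w\|_{L^p}$. Moreover, $\iint_\Sigma E\,dz\to0$. By \eqref{dt}, the last term satisfies the same bound. Hence
\begin{equation}\label{error}
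\Bigl|\iint\bigl(\pa_tu_\delta\,w+\mA(z,\na u_\delta)\cdot\na w\bigr)\,dz\Bigr|\le o(1)\|\na w\|_H,
\end{equation}
where $o(1)\to0$ as $\delta\to0$, independently of $w$.

\textbf{Conclusion:} Choose $\ep\le\delta$ so small that $\ep(|\na u_\delta|+|\na u_\delta|^{q-1})\le\delta$ in $D\times I$. By the theory of monotone operators, \eqref{reg} has a solution $u^\delta$ with $u^\delta=u_\delta$ on the parabolic boundary of $D\times I$. We test with $w=u^\delta-u_\delta$ up to an arbitrary time and apply \eqref{mono} and \eqref{error}. This gives
\[
\sup_{t\in I}\int_Dw^2\,dx+\iint H(z,|\na w|)\,dz\le o(1)\|\na w\|_H\le o(1)\Bigl(1+\iint H(z,|\na w|)\,dz\Bigr).
\]
Thus the left-hand side tends to zero. Since $\|u_\delta(\cdot,t)\|_{L^2(D)}\le M$, the lemma follows.
\end{proof}

\section{A Liouville theorem}

The blow-up argument produces two limit problems, one in the whole space and one in a half-space. We treat them together. Let $b_0>0$ and
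\[
A(x_n,\xi)=A_\vp(\xi)+b_0(x_n)_+^\alpha|\xi|^{q-2}\xi,
\]
where either
\begin{itemize}
\item[(a)] $U=\RR^n$ and $\vp\in\mF$ with $\vp(1)=1$, or
\item[(b)] $U=\{x_n>0\}$ and $\vp=0$.
\end{itemize}

\begin{lemma}\label{liouville}
Let $v$ and $\na v$ be continuous in $U\times\RR$. Assume that $A(x_n,\na v)$ is bounded, that $\na v\to0$ as $|x_n|\to\infty$ uniformly in $(x',t)$, and that
\begin{equation}\label{limit}
\iint_{U\times\RR}\bigl(-v\zeta_t+A(x_n,\na v)\cdot\na\zeta\bigr)\,dz=0\quad\text{for every }\zeta\in C_0^\infty(\RR^{n+1}).
\end{equation}
Then $v$ is constant.
\end{lemma}

\begin{proof}
The bound on the flux gives $|\na v|\le c$ in case (a) and $|\na v|\le cx_n^{-\nu}$ in case (b). The latter function is integrable near $x_n=0$. Fix $h'\in\RR^{n-1}$ and $h_0\in\RR$, and let
\[
V(x,t)=v(x'+h',x_n,t+h_0)-v(x,t).
\]
Comparing both terms with weighted means of $v$ over $B_1(x+2e_n)$ and using \eqref{glue}, we see that $V$ is bounded. For $|x_n|>2R$, the same argument in $B_R(x)$ gives
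\[
|V(x,t)|\le c(R+|h'|)\sup_{\{|\tilde x_n-x_n|\le R\}}|\na v(\tilde x,\tilde t)|+\frac{c|h_0|}R.
\]
Hence $V\to0$ uniformly as $|x_n|\to\infty$. For $\eta>0$, the function $Z=(V-\eta)_+$ is therefore bounded and vanishes outside a strip $\{|x_n|<Y\}$.

We have $V_t=\dv F$ in the sense of \eqref{limit}, where $F$ is the difference of the two fluxes. It is bounded. Since $A$ does not depend on $(x',t)$, \eqref{mono} gives
\[
F\cdot\na V\ge c^{-1}\omega(x_n)|\na V|^q,
\]
where $\omega=1$ in case (a) and $\omega=x_n^\alpha$ in case (b). In case (a) we also used \eqref{phi} and the boundedness of $\na V$.

Let $m=n(q-1)$ and $E=e^{-\delta(|x'|+|t|)}$ with $\delta\in(0,1)$. The function $Z^mE$ is bounded and has an integrable gradient, so that it may be used as a test function after Steklov averaging. In case (b) it need not vanish on $\{x_n=0\}$. Since $Z$ and $F$ are bounded, we obtain
\[
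\iint\omega|\na Z|^qZ^{m-1}E\,dz\le c\delta\iint(Z^{m+1}+Z^m)E\,dz\le c\delta\iint Z^mE\,dz.
\]
The function $\omega^{-1/(q-1)}$ is integrable on bounded intervals. By H\"older's inequality, $\int|g|^q\,dx_n\le c\int\omega|g'|^q\,dx_n$ for every function $g(x_n)$ that vanishes for $|x_n|\ge Y$. We apply this to $g=Z^{(m+q-1)/q}$. The integral of $E$ over the strip is $c\delta^{-n}$, and thus
\[
X:=\iint Z^{m+q-1}E\,dz\le c\delta\iint Z^mE\,dz\le c\delta X^{\frac n{n+1}}\delta^{-\frac n{n+1}}.
\]
This shows that $X\le c\delta$ with $c$ independent of $\delta$. Letting $\delta\to0$, we conclude that $Z=0$. The same argument applies to $-V$, and $\eta$ is arbitrary. Hence $V=0$, and $v$ depends only on $x_n$.

By \eqref{limit}, the flux is then a constant multiple of $e_n$. In case (a) it vanishes because $\na v\to0$ as $x_n\to-\infty$. In case (b) it vanishes because $\zeta$ is arbitrary on $\{x_n=0\}$. Thus $\na v=0$.
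\end{proof}

\section{The flux estimate}

This section is devoted to the following a priori estimate, which is uniform in $\ep$.

\begin{theorem}\label{apriori}
Let $\mC=B\times I$, where $B$ is a ball, $I$ is an interval and $\overline\mC\subset\Om_T$. Let $M>0$ and $k=(n+2)(q-1)$. There exist $\ep_0>0$ and $c\ge1$ with the following property. If $u$ is a weak solution to \eqref{reg} in $\mC$ with $\ep<\ep_0$, if $u$ and $\na u$ are continuous in $\overline\mC$, and if $\sup_{t\in I}\|u(\cdot,t)\|_{L^2(B)}\le M$, then
\[
\dist(z,\pa\mC)^k|\mA_\ep(z,\na u(z))|\le c\quad\text{for every }z\in\mC.
\]
\end{theorem}

We argue by contradiction. Let $u_j$ be such solutions with $\ep_j\to0$, and let $f_j=|\mA_{\ep_j}(\cdot,\na u_j)|$. Assume that the maximum of $\dist(\cdot,\pa\mC)^kf_j$, attained at $z_j=(x_j,t_j)$, tends to infinity. Passing to a subsequence, we have $z_j\to z_\infty\in\overline\mC$. If $z_\infty\in\Gamma$, we rotate the coordinates and move a constant factor from $\psi$ to $b$ so that $\na\psi(z_\infty)=e_n$.

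We omit the index $j$ except in $z_j$. Constants are independent of $j$, all statements are meant for large $j$, and $o(1)$ refers to $j\to\infty$.

\subsection{Intrinsic scales}
Let
\[
S=f(z_j),\qquad r=S^{-1/k},\qquad\mP_i=B_{ir}(x_j)\times(t_j-ir,t_j+ir).
\]
Then $r=o(\dist(z_j,\pa\mC))$. By the choice of $z_j$,
\begin{equation}\label{fluxbound}
f\le2S\quad\text{in }\mP_{20}.
\end{equation}
We define a slope $\la$, a thickness $\ell$ and a diffusivity $D$ by
\[
\vp_\ep(\la)=S,\qquad\ell^\alpha\la^{q-1}=S,\qquad D=S/\la.
\]
Then $\la\to\infty$ and $\ell^\alpha=\la^{p-q}+\ep(\la^{2-q}+1)\to0$. Moreover,
\begin{equation}\label{scales}
c^{-1}r^{-n-2}\le\la\le r^{-k},\qquad\ell\ge\la^{-1/\ka}\ge r^{k/\ka},\qquad D\ge\la^{p-2}\ge1.
\end{equation}
By \eqref{fluxbound} we have $|\na u|\le2\la$ in $\mP_{20}$. Comparing $u$ with its mean values over balls of radius $r^2$, we obtain
\begin{equation}\label{sup}
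|u|\le2\la r^2+cMr^{-n}\le c\la r^2\quad\text{in }\mP_{15}.
\end{equation}

The assumption on $\ga$ enters this section only through the following estimate. There exists $\sig_0\in(0,1]$ such that
\begin{equation}\label{slow}
[\psi]_\ga\Bigl(\frac{\rho^2}D\Bigr)^\ga\le c(\rho+r)^{\sig_0}\rho\quad\text{for every }\rho\in[\ell,1].
\end{equation}
For $\ga>\frac12$ this follows from $D\ge1$. For $\ga\le\frac12$, \eqref{scales} gives
\[
\rho^{2\ga-1}D^{-\ga}\le\la^{\frac{1-2\ga}\ka-\ga(p-2)}.
\]
The exponent is negative by \eqref{cond}, and the right-hand side is bounded by a positive power of $r$.

Given $z_0$, $\rho>0$ and $R\ge\ell$, we let $m=\la(\ell/R)^\nu$, so that $R^\alpha m^{q-1}=S$. We also let $\tau=\rho^2m/S\le\rho^2/D$ and
\begin{equation}\label{rescale}
v(x,t)=\frac{u(x_0+\rho x,t_0+\tau t)-u(z_0)}{m\rho},\qquad\Psi(x,t)=\frac{\psi(x_0+\rho x,t_0+\tau t)}R.
\end{equation}
The function $v$ solves \eqref{gen} with $\vp(s)=\vp_\ep(ms)/S$ and $\mu=b\Psi_+^\alpha$, where $b$ is evaluated at the corresponding point. We have $\vp(1)\le m/\la$, and $\vp(1)=1$ if $R=\ell$. The modulus of the flux of $v$ is $f/S$. In the set corresponding to $\mP_{20}$ it is at most $2$, and consequently
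\begin{equation}\label{decay}
|\na v|\le c\Psi^{-\nu}\quad\text{where }\Psi>0.
\end{equation}

We first show that a large flux can occur only close to the interface. Here $c_\eta$ denotes a constant that also depends on $\eta$.

\begin{lemma}\label{nondeg}
Let $\eta\in(0,1]$, let $z_0\in\mP_4$ with $f(z_0)\ge\eta S$, and let $R_0=\max\{\ell,|\psi(z_0)|\}$. Then $R_0\le c_\eta r^2$. If $\psi(z_0)<0$, then also
\[
\osc_{B_{R_0}(x_0)}u(\cdot,t_0)\ge c_\eta^{-1}\la R_0.
\]
\end{lemma}

\begin{proof}
We apply \eqref{rescale} with $R=\max\{\ell,\psi(z_0)\}$ and $\rho=c_0\min\{R_0,r\}$, where $c_0\in(0,1)$ is small. By \eqref{slow} with the radius $\max\{\ell,\rho\}$, we have $[\psi]_\ga\tau^\ga=o(R_0)$. We fix $c_0$ so that $\psi$ differs from $\psi(z_0)$ by at most $R_0/2$ in the set corresponding to $Q_1$. There are three cases.
\begin{itemize}
\item If $\psi(z_0)<-\ell$, then $\vp(1)=1$ and $\mu=0$ in $Q_1$.
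\item If $|\psi(z_0)|\le\ell$, then $\vp(1)=1$ and $|\Psi|\le\frac32$ in $Q_1$.
\item If $\psi(z_0)>\ell$, then $\vp(1)\le1$ and $\frac12\le\Psi\le\frac32$ in $Q_1$.
\end{itemize}
In the last two cases $R=R_0$, so that $\Psi$, and hence $\mu$, has a bounded H\"older norm in $Q_1$. In all cases the bound on the flux gives $|\na v|\le c$, and Lemma~\ref{schauder} applies.

The flux of $v$ at the origin has modulus at least $\eta$. Thus a directional derivative of $v(\cdot,0)$ is at least $c_\eta^{-1}$ in a ball of radius $c_\eta^{-1}$. Scaling back, we obtain
\[
\osc_{B_\rho(x_0)}u(\cdot,t_0)\ge c_\eta^{-1}m\rho\qquad\text{and}\qquad M^2\ge\int_{B_\rho(x_0)}u(x,t_0)^2\,dx\ge c_\eta^{-1}m^2\rho^{n+2}.
\]
Since $R$ is bounded, $m=(S/R^\alpha)^{1/(q-1)}\ge c^{-1}r^{-n-2}$. Hence $\rho\le c_\eta r^2$, which forces $\rho=c_0R_0$ for large $j$. Both claims follow, since $m=\la$ if $\psi(z_0)<0$.
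\end{proof}

For $z_0=z_j$ the lemma gives
\begin{equation}\label{close}
\ell+|\psi(z_j)|\le cr^2.
\end{equation}
In particular $z_\infty\in\Gamma$. Therefore $\na\psi\to e_n$ and $b\to b_0=b(z_\infty)>0$ uniformly in $\mP_{20}$.

\subsection{The $p$-intrinsic case}
Here we work with the slope $\la$. The next lemma transfers the decay \eqref{decay} to the side where $a=0$.

\begin{lemma}\label{growth}
There exists $\sig\in(0,1)$ such that
\[
\sup_{B_\rho(x_0)}|u(\cdot,t_0)-u(z_0)|\le c\la\ell^\sig\rho^{1-\sig}
\]
whenever $z_0\in\Gamma\cap\mP_4$ and $\ell\le\rho\le r^{3/2}$.
\end{lemma}

\begin{proof}
Let $v$ and $\Psi$ be given by \eqref{rescale} with both lengths equal to $\ell$. Let
\[
L=\frac{r^{3/2}}\ell\qquad\text{and}\qquad\sig=\min\Bigl\{\frac\nu q,\frac{\sig_0\ka}{2kq}\Bigr\}.
\]
By \eqref{close} and \eqref{scales}, we have $L\ge1$ and
\begin{equation}\label{L}
L^{\sig q}\le r^{-\sig_0/2}\le r^{-1/2}.
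\end{equation}
We use the cylinders
\[
Z_\rho=\{|x'|<\rho,\ |x_n|<\rho\}\times(-T_\rho,0],\qquad T_\rho=\rho^{2+\sig(q-2)}.
\]
It suffices to prove that $|v|\le c\rho^{1-\sig}$ in $Z_\rho$ for $1\le\rho\le L$. By \eqref{L}, the set $B_{10r/\ell}\times(-T_L,0]$ corresponds to a subset of $\mP_{15}$, and all points below lie in this set. For $\rho=L$ the claim follows from \eqref{sup}, which gives
\begin{equation}\label{top}
|v|\le cr^2/\ell=cLr^{1/2}\le cL^{1-\sig}.
\end{equation}

Let $1\le\rho\le L$ and $-T_\rho<t\le0$. By \eqref{slow} and \eqref{L},
\[
|\Psi(x,t)-\Psi(x,0)|\le c\rho^{\sig q}r^{\sig_0}\rho\le cr^{\sig_0/2}\rho.
\]
Since $\Psi(0,0)=0$ and $\na\Psi\to e_n$ uniformly, it follows that
\begin{equation}\label{flat}
|\Psi(x,t)-x_n|\le o(1)(|x|+\rho).
\end{equation}

\textbf{Estimate in $\{\Psi\ge0\}$:} Let $R=\rho^{1+\sig(q-1)}$, so that $\rho\le R\le r/\ell$. Let $(x,t)\in Z_\rho$ with $\Psi(x,t)\ge0$. Since $\Psi(x+se_n,t)\ge s/2$ for $0\le s\le4R$, \eqref{decay} gives
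\[
|v(x+4Re_n,t)-v(x,t)|\le cR^{1-\nu}.
\]
The point $x+4Re_n$ lies in $B_{2R}(4Re_n)$. By \eqref{flat} we have $\Psi\ge R$ in $B_{2R}(4Re_n)\times(-T_\rho,0]$. Hence the oscillation of $v$ over this ball is at most $cR^{1-\nu}$ at each time. By \eqref{glue}, its weighted mean over the ball changes by at most $cT_\rho/R$. These estimates also apply to the origin, where $v=0$. Since $T_\rho/R=\rho^{1-\sig}$ and $\sig q\le\nu$, we conclude that
\begin{equation}\label{trace}
|v|\le c\bigl(R^{1-\nu}+T_\rho/R\bigr)\le c_1\rho^{1-\sig}\quad\text{in }Z_\rho\cap\{\Psi\ge0\}.
\end{equation}

\textbf{Estimate in $\{\Psi<0\}$:} Let $K=8(n+q)$, and choose $\vt\in(0,1)$ with $(3+2K)\vt\le\vt^{1-\sig}$. Let $N\ge\max\{1,c_1/\vt\}$ be at least the constant in \eqref{top}. We claim that, for $1\le\rho\le L$,
\begin{equation}\label{step}
\sup_{Z_\rho}|v|\le N\rho^{1-\sig}\quad\Longrightarrow\quad\sup_{Z_{\vt\rho}}|v|\le N(\vt\rho)^{1-\sig}.
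\end{equation}
Iterating \eqref{step} from $\rho=L$ then proves the lemma.

Let $W(x,t)=v(\rho x,T_\rho t)/(N\rho^{1-\sig})$, so that $|W|\le1$ in $Z_1$. By \eqref{trace}, we have $|W|\le\vt$ where $\Psi(\rho x,T_\rho t)\ge0$. By \eqref{flat}, this set contains $Z_1\cap\{x_n\ge\vt\}$. In its complement the flux of $W$ is $A_{\hat\vp}(\na W)$, where
\[
\hat\vp(s)=\rho^{\sig(q-1)}N^{-1}\vp(N\rho^{-\sig}s).
\]
Since $\vp(1)=1$, \eqref{phi} gives $\hat\vp(1)\ge\min\{\rho^{\sig(q-2)},N^{q-2}\}\ge1$. Hence $\hat\vp(s)\ge s$ for $s\ge1$.

In $Z_1\cap\{x_n<\vt\}$ we consider the barrier
\[
\mathcal B=\vt+|x'|^2-t+K\Bigl((\vt-x_n)-\frac{(\vt-x_n)^2}8\Bigr).
\]
It satisfies $|\na\mathcal B|\ge K/2\ge1$, $\Delta\mathcal B=-2-2q$, and the eigenvalues of $\na^2\mathcal B$ are at most $2$. By \eqref{phi},
\[
\dv A_{\hat\vp}(\na\mathcal B)\le\frac{\hat\vp(|\na\mathcal B|)}{|\na\mathcal B|}\bigl(-2-2q+2(q-2)\bigr)\le-1=\mathcal B_t.
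\]
We have $\mathcal B\ge|W|$ on the parabolic boundary of $Z_1\cap\{x_n<\vt\}$, and also wherever $\Psi(\rho x,T_\rho t)\ge0$. Thus the coefficient vanishes in the set where $|W|>\mathcal B$. Testing with $(\pm W-\mathcal B)_+$ and using \eqref{mono}, we obtain $|W|\le\mathcal B$. In $Z_\vt$ this gives $|W|\le(3+2K)\vt\le\vt^{1-\sig}$, which is \eqref{step}.
\end{proof}

We can now show that the flux is small in the $p$-phase and in the transition layer.

\begin{lemma}\label{layer}
For every fixed $N\ge0$, we have $\sup\{f(z):z\in\mP_2,\ \psi(z)\le N\ell\}=o(S)$.
\end{lemma}

\begin{proof}
We first prove that, for every $\eta\in(0,1]$,
\begin{equation}\label{pside}
z\in\mP_3\ \text{ and }\ f(z)\ge\eta S\quad\Longrightarrow\quad\psi(z)\ge-c_\eta\ell.
\end{equation}
We may assume that $R_0=-\psi(z)>\ell$. By Lemma~\ref{nondeg}, $R_0\le c_\eta r^2$. Since $\na\psi\to e_n$, there exists $(x_0,t)\in\Gamma\cap\mP_4$ with $|x-x_0|\le2R_0$. Lemmas~\ref{nondeg} and \ref{growth} give
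\[
c_\eta^{-1}\la R_0\le\osc_{B_{3R_0}(x_0)}u(\cdot,t)\le c\la\ell^\sig R_0^{1-\sig},
\]
and \eqref{pside} follows.

Assume that the lemma fails. Along a subsequence there exist $\eta>0$ and $\tilde z\in\mP_2$ with $f(\tilde z)\ge\eta S$ and $\psi(\tilde z)\le N\ell$. By \eqref{pside}, $|\psi(\tilde z)|\le c\ell$. Choose $z_0=(x_0,\tilde t)\in\Gamma$ with $|x_0-\tilde x|\le c\ell$, and apply \eqref{rescale} with $\rho=R=\ell$. By \eqref{close}, the sets corresponding to $\mP_3$ exhaust $\RR^{n+1}$. By \eqref{slow}, $\Psi\to x_n$ locally uniformly, with locally bounded H\"older norms. Along a further subsequence, the coefficients of $\vp$ converge, and the limit $\vp_\infty\in\mF$ satisfies $\vp_\infty(1)=1$.

We have $|\na v|\le2$ and $v(0,0)=0$. By Lemma~\ref{schauder} and \eqref{glue}, a subsequence of $v$ converges locally uniformly, together with the gradients, to a function $v_\infty$. It satisfies \eqref{limit} in case (a), and its flux is bounded. Moreover, $\na v_\infty\to0$ uniformly as $x_n\to\infty$ by \eqref{decay}, and as $x_n\to-\infty$ by \eqref{pside}. By Lemma~\ref{liouville}, $v_\infty$ is constant. On the other hand, its flux has modulus at least $\eta$ at a limit point of $((\tilde x-x_0)/\ell,0)$. This is a contradiction.
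\end{proof}

\subsection{The $(p,q)$-intrinsic case}
It remains to exclude a maximum point inside the $q$-phase. We show that the $p$-phase acts there as an insulator.

\begin{proof}[Proof of Theorem~\ref{apriori}]
Since $f(z_j)=S$, Lemma~\ref{layer} and \eqref{close} show that $R=\psi(z_j)$ satisfies $R/\ell\to\infty$ and $R\le cr^2$. Choose $z_0=(x_j-se_n,t_j)\in\Gamma$ with $s/R\to1$, and apply \eqref{rescale} with $\rho=R$. The sets corresponding to $\mP_2$ exhaust $\RR^{n+1}$. Let
\[
\delta=\Bigl(\frac m\la\Bigr)^{1/2}=\Bigl(\frac\ell R\Bigr)^{\nu/2}\to0.
\]
Then $\vp(1)\le\delta^2$, $\tau=(\delta R)^2/D$ and $\delta R\ge\ell$. By \eqref{slow},
\begin{equation}\label{still}
|\Psi(x,t)-\Psi(x,t')|\le o(1)\delta|t-t'|^\ga.
\end{equation}
In particular, $\Psi\to x_n$ locally uniformly. As in the proof of \eqref{trace}, it follows from \eqref{decay} and \eqref{glue} that $v$ is uniformly bounded on bounded subsets of $\{\Psi\ge0\}$. By Lemma~\ref{schauder} and \eqref{glue}, a subsequence of $v$ converges locally uniformly in $\{x_n>0\}$, together with the gradients, to a function $v_\infty$. The fluxes converge to $b_0x_n^\alpha|\na v_\infty|^{q-2}\na v_\infty$. This vector field is bounded by $2$ and has modulus $1$ at $(e_n,0)$. In particular, $\na v_\infty\to0$ uniformly as $x_n\to\infty$.

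We claim that $v_\infty$ satisfies \eqref{limit} in case (b). By Lemma~\ref{layer}, the flux $G$ of $v$ is $o(1)$ in $\{\Psi\le0\}$. There we also have $\vp_\ep(|\na u|)=o(\vp_\ep(\la))$, so that $|\na u|=o(\la)$ and $|\na v|=o(\delta^{-2})$.

Let $\zeta\in C_0^\infty(\RR^{n+1})$, and let $\chi$ be a smooth function with $\chi=0$ in $(-\infty,-2]$ and $\chi=1$ in $[-1,\infty)$. We test the equation for $v$ with $\zeta\chi_\delta$, where $\chi_\delta(x)=\chi(\Psi(x,0)/\delta)$, and obtain
\begin{equation}\label{test}
\iint\bigl(-v\zeta_t+G\cdot\na\zeta\bigr)\chi_\delta\,dz=-\iint\zeta\,G\cdot\na\chi_\delta\,dz.
\end{equation}
All estimates below are in the support of $\zeta$. The integral of $|\na\chi_\delta|$ is bounded, and by \eqref{still} we have $\Psi<0$ where $\na\chi_\delta\ne0$. Hence the right-hand side of \eqref{test} is $o(1)$.

The set $\{|\Psi(x,0)|\le2\delta\}$ has measure at most $c\delta$. By \eqref{still}, a point of this set with $\Psi(x,t)<0$ is joined to $\{\Psi(\cdot,t)=0\}$ by a segment in $\{\Psi(\cdot,t)\le0\}$ of length at most $c\delta$. Thus $|v|\le c+o(\delta^{-1})$ in this set, and its contribution to the left-hand side of \eqref{test} is $o(1)$. In $\{\Psi(x,0)>2\delta\}$ we have $\chi_\delta=1$, and both $v$ and $G$ are bounded. The claim follows by dominated convergence.

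By Lemma~\ref{liouville}, $v_\infty$ is constant. This is impossible, since its flux does not vanish at $(e_n,0)$.
\end{proof}

\section{The proof of Theorem~\ref{main}}

\subsection{Final proof of the gradient estimate}
Let $z_0\in\Om_T$, and let $D\times I$ and $u_j$ be as in Lemma~\ref{approx}. Choose a cylinder $\mC=Q_{4\rho}(z_0)$ with closure in $D\times I$. By (R1), Lemma~\ref{schauder} and \eqref{glue}, both $u_j$ and $\na u_j$ are continuous in $\overline\mC$. Since $|\xi|^{p-1}\le|\mA_\ep(z,\xi)|$, Theorem~\ref{apriori} gives
\[
|\na u_j|\le c\quad\text{in }Q_{2\rho}(z_0)
\]
for large $j$. We have $1\le\vp_{\ep_j}(1)\le3$, and $a$ is H\"older continuous in $\mC$. After a parabolic scaling, Lemma~\ref{schauder} gives
\[
\|\na u_j\|_{C^\beta(Q_\rho(z_0))}\le c,
\]
where $\beta$ and $c$ depend on $u$ only through $\|u\|_{L^\infty(0,T;L^2(\Om))}$. Since $\na u_j\to\na u$ in $L^p$, the same estimate holds for $\na u$. Covering $K$ by finitely many such cylinders completes the proof. \qed

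\subsection{Generic coefficients}
We now prove Corollary~\ref{generic}. A smooth function satisfies the H\"older condition in \eqref{interface} locally with $\ga=1>\ga_*$. Thus Theorem~\ref{main} applies near every point at which the level set function and its spatial gradient do not vanish simultaneously. In (i), there are no exceptional points if $c_0$ is a regular value of $\psi$. In (ii), the exceptional set is the preimage of $(\xi_0,c_0)$ under the smooth map
\[
\Om_T\ni(x,t)\longmapsto(\na\psi,\ \psi-x\cdot\na\psi)\in\RR^{n+1}.
\]
It is closed, and it is discrete if $(\xi_0,c_0)$ is a regular value. In both cases Sard's theorem gives the claim. \qed

\section{The proof of Theorem~\ref{sharp}}

In this section $\ka\in(0,1)$ and $\ga=\ga_*$, so that $1/\ga=2+\ka(p-2)$. For $t<t_0$ we look for a solution of the form
\begin{equation}\label{ansatz}
u(x,t)=(t_0-t)^{\ga(1-\ka)}U(y),\qquad y=\frac{x_n}{(t_0-t)^\ga},
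\end{equation}
with $V=U'>0$. Since $\ka(q-p)=\alpha$, the flux of $u$ is $(t_0-t)^{-\ga\ka(p-1)}P(y)e_n$, where
\begin{equation}\label{P}
P=V^{p-1}+\mu(y-y_0)_+^\alpha V^{q-1}.
\end{equation}
By the choice of $\ga$, equation \eqref{eq} becomes
\begin{equation}\label{ode}
U'=V,\qquad P'=\ga\bigl(yV-(1-\ka)U\bigr).
\end{equation}
Relation \eqref{P} determines $V$ as a continuous function of $(y,P,\mu)$. It is locally Lipschitz continuous in $P>0$, and $V\le P^{1/(p-1)}\le1+P$. Hence a solution of \eqref{ode} exists as long as $P>0$, and it depends continuously on $\mu$ and on the initial values.

\subsection{Shooting argument}
Let $y_0\ge0$ and $y_1=y_0(q-1)/(p-1)$. Consider solutions for $y\ge y_0$ with $U(y_0)\ge0$, $P(y_0)>0$ and $\mu\ge0$. We say that a solution is of type I if $P$ tends to zero at a finite point, and of type II if $P'(y)>0$ for some $y>y_1$.

\begin{lemma}\label{shoot}
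Assume that $U(y_0)$, $P(y_0)$ and $\mu$ depend continuously on a parameter in an interval, and that both types occur. Then some parameter gives a solution of neither type. This solution exists in $[y_0,\infty)$ and satisfies
\begin{equation}\label{good}
0<yV\le(1-\ka)U\le cy^{1-\ka}\quad\text{for every }y\ge y_1+1.
\end{equation}
Moreover, $y^{\ka-1}U$ has a limit as $y\to\infty$.
\end{lemma}

\begin{proof}
Assume that $P'(y)=0$ at a point $y>y_1$. Differentiating \eqref{P}, we obtain
\[
V'=-\frac{\alpha\mu(y-y_0)^{\alpha-1}V^{q-1}}{(p-1)V^{p-2}+(q-1)\mu(y-y_0)^\alpha V^{q-2}}\ge-\frac{\nu V}{y-y_0}.
\]
The inequality $y>y_1$ is equivalent to $\nu y<\ka(y-y_0)$. Therefore
\begin{equation}\label{convex}
P''=\ga(\ka V+yV')\ge\ga V\Bigl(\ka-\frac{\nu y}{y-y_0}\Bigr)>0.
\end{equation}
Thus, once $P'$ is positive beyond $y_1$, it stays positive. In particular, the two types exclude each other.

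Type II is an open condition by continuous dependence. To see that type I is open, let $P\to0$ at $y_*$. Since $U$ is strictly increasing, it has a limit $U_*>0$ there. Choose $\eta>0$ so small that
\[
\ga\Bigl((y_*+1)\eta^{\frac1{p-1}}-\frac{1-\ka}2U_*\Bigr)<-\eta,
\]
and choose $\bar y<y_*$ with $P(\bar y)<\eta$ and $U(\bar y)>U_*/2$. The last two inequalities persist for nearby parameters. For such parameters \eqref{ode} gives $P'<-\eta$ from $\bar y$ on, and $P$ reaches zero before $\bar y+1$.

Since an interval is connected, some solution is of neither type. It is global, and $P'\le0$ for $y>y_1$. This means that $yV\le(1-\ka)U$, so that the positive function $y^{\ka-1}U$ is nonincreasing for $y>y_1$.
\end{proof}

\subsection{Construction of the solution}
We first apply Lemma~\ref{shoot} with $y_0=0$, $\mu=0$ and $P(0)=1$, using $U(0)\ge0$ as the parameter. If $U(0)=0$, then $P'(0)=0$ and $P''(0)=\ga\ka>0$, and the solution is of type II. If $U(0)$ is large, then $P'\le\ga(1-(1-\ka)U(0))<-1$ in $[0,1]$ as long as the solution exists, and it is of type I. We obtain a solution $U_0$ in $[0,\infty)$ which satisfies \eqref{good} and $U_0(0)>0$.

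For $\mu=0$, the system \eqref{ode} is invariant under $U(y)\mapsto-U(-y)$. We let $U(y)=-U_0(-y)$ for $y\le0$ and continue this solution to $y>0$ with $\mu=0$. We have $V(0)=1$ and $P'(0)=\ga(1-\ka)U_0(0)>0$. By \eqref{convex}, $P'>0$ and thus $V\ge1$ for $y>0$. Hence we may fix $y_0>0$ with $U(y_0)>0$.

We apply Lemma~\ref{shoot} again, now with these values at $y_0$ and with $\mu\ge0$ as the parameter. This does not change the solution for $y\le y_0$. For $\mu=0$ it is of type II. Choose $\Lambda>0$ with
\[
\ga(1-\ka)U(y_0)\Lambda>P(y_0).
\]
Since $P'\le\ga y(1+P)$, the function $P$ is bounded in $[y_0,y_0+\Lambda]$ independently of $\mu$. By \eqref{P}, we have $V\le c\mu^{-1/(q-1)}(y-y_0)^{-\nu}$ there. If $P$ stayed positive in this interval, then
\[
P(y_0+\Lambda)\le P(y_0)+c\mu^{-\frac1{q-1}}-\ga(1-\ka)U(y_0)\Lambda,
\]
which is negative for large $\mu$. Hence the solution is of type I for large $\mu$.

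We conclude that for some $\mu>0$ there is a solution of \eqref{P} and \eqref{ode} in $\RR$ with
\[
V(0)=1,\qquad|U(y)|\le c(1+|y|)^{1-\ka}\qquad\text{and}\qquad0<V(y)\le c(1+|y|)^{-\ka}.
\]
Both $U$ and $P$ are continuously differentiable, so that \eqref{ansatz} solves \eqref{eq} for $t<t_0$. This solution is bounded in $\Om\times(0,t_0)$, and $|\na u(x',0,t)|=(t_0-t)^{-\ga\ka}$, as required. Moreover,
\[
H(z,|\na u|)\le c\bigl(|x_n|+(t_0-t)^\ga\bigr)^{-\ka p}.
\]
The right-hand side is integrable in $\Om\times(0,t_0)$, since $\ka p<3+\ka(p-2)=1+1/\ga$.

It remains to continue $u$ beyond $t_0$. By the last claim of Lemma~\ref{shoot}, $u(\cdot,t)$ converges pointwise and boundedly, and hence in $L^2(\Om)$, as $t\to t_0^-$. With this limit as the initial value, we define $u$ for $t>t_0$ as the $L^2(\Om)$-gradient flow of the convex, lower semicontinuous and densely defined functional
\[
J(w)=\int_\Om\Bigl(\frac1p|\na w|^p+\frac\mu q(x_n)_+^\alpha|\na w|^q\Bigr)\,dx.
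\]
By \cite[Chapter III]{B}, the flow belongs to $C([t_0,T];L^2(\Om))$ and satisfies $\int_{t_0}^TJ(u)\,dt<\infty$. Variations with smooth compactly supported functions show that it solves \eqref{eq}. It stays bounded, because truncation does not increase $J$. Since $u$ is continuous at $t_0$ with values in $L^2(\Om)$, it is a weak solution in $\Om_T$. \qed

\end{document}
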